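\documentclass{amsart}
\usepackage[margin=1.45in]{geometry}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\mx}{\mathfrak{X}}
\newcommand{\dr}{\mathbf{d}}
\newcommand{\ldr}[1]{{{\pounds}}_{#1}}
\newcommand{\ip}[1]{{\mathbf{i}}_{#1}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Jac}{Jac}
\allowdisplaybreaks

\begin{document}
\title[VB-Courant algebroids and Lie 2-algebroids]{VB-Courant algebroids and Lie 2-algebroids -- an operator approach}
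\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 53D17, Secondary: 53B05, 58A50}

\begin{abstract}
  Jotz Lean's theorem that decomposed VB-Courant algebroids are
  equivalent to split Lie $2$-algebroids is given a short and
  self-contained proof. The polynomial sections of a metric double
  vector bundle are represented as operators on the functions of a
  graded manifold, in such a way that the pairing becomes the
  commutator. Every linear bracket compatible with the pairing is then
  derived from a vector field $\cQ$ of degree $1$, and its Jacobiator
  is a triple commutator with $\cQ^2$. No graded symplectic geometry is
  needed.

  The same operators describe morphisms, which gives the equivalence
  of the two categories.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
A section $e=X+\theta$ of $TM\oplus T^*M$ acts on the differential
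forms of a manifold $M$ as the operator $\ip{X}+\theta\wedge$. In terms
of graded commutators, the pairing and the bracket of the standard
Courant algebroid are then
\[
\langle e_1,e_2\rangle=[e_1,e_2]\quad\text{ and }\quad
\lb e_1,e_2\rb=[[\dr,e_1],e_2],
\]
and the Courant algebroid axioms follow from $\dr^2=0$ and the Jacobi
identity for commutators \cite{CaVi92,Kosmann04}. This paper shows that
the same two formulas describe all VB-Courant algebroids. The forms are
replaced by the functions on a graded manifold
$\cM=Q[-1]\oplus B^*[-2]$, and $\dr$ by a homological vector field on
$\cM$.

From this we obtain a simple proof of the main theorem of Jotz Lean in
\cite[Theorem 4.6]{Jotz19}: once a Lagrangian splitting is chosen, the
linear Courant algebroid structures on a metric double vector bundle
$(\E;Q,B;M)$ correspond, by explicit formulas, to the split Lie
$2$-algebroid structures on $Q\oplus B^*$. That theorem is the Courant
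analogue of the description of VB-algebroids by Gracia-Saz and Mehta
\cite{GrMe10}.

\subsubsection*{Earlier proofs}
The correspondence was found, without splittings, by Li-Bland
\cite[Proposition 3.2.1]{Li-Bland12}. He passes from $\cM$ to the graded
symplectic manifold $T^*[2]\cM$ and applies the theorem of Roytenberg
and \v{S}evera \cite{Roytenberg02,Severa05}, which identifies arbitrary
Courant algebroids with symplectic Lie $2$-algebroids. His argument is
brief because the Courant axioms are dealt with in that theorem, which
in turn rests on the classification of symplectic $\N$-manifolds of
degree $2$.

The proof in \cite[Appendix A]{Jotz19} is a direct one. It computes
the brackets of core-linear sections and the differentials of linear
functions, translates the Courant axioms in five propositions for the
various combinations of horizontal lifts and core sections, and
concludes with an extension lemma from \cite{Li-Bland12}.

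\subsubsection*{Method}
Our proof needs neither the symplectic manifold nor the case by case
verification. We let a linear function on $B$ act on $C^\infty(\cM)$ as
a \emph{derivative} in the generators of degree $2$, as in a Fourier
transform. All fibrewise polynomial functions on $B$ and sections of
$\E\to B$ then become operators on $C^\infty(\cM)$, and any vector field
$\cQ$ of degree $1$ defines a bracket $[[\cQ,e_1],e_2]$. This bracket is
linear for reasons of degree, and its Jacobiator is
\[
\Jac(e_1,e_2,e_3)=[[[\cQ^2,e_1],e_2],e_3].
\]
Both directions of the theorem are read off from this identity. The
individual axioms of a split Lie $2$-algebroid enter only through the
familiar expansion of $\cQ^2=0$, which we include.

Several of the ideas are known. Generating a Courant bracket by an odd
operator on a Clifford module is the method of Alekseev and Xu
\cite{AlXu01}; see \cite{GrMiXu14} for its relation to the symplectic
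picture. Gr\"utzmann and Strobl \cite[Section 5]{GrSt15} study the
derived bracket on the vector fields of degree $-1$ of a Lie
$2$-algebroid, and use it to describe Lie $2$-algebroids by Courant
algebroids over $M$ with a vector valued pairing. In our setting these
vector fields are the linear sections of $\E$. What we add is that the
whole Courant algebroid over $B$ is captured by operators on
$C^\infty(\cM)$, with $\cQ$ itself as the generating operator.

\subsection*{Outline and main results}

\paragraph{In \textbf{Section \ref{preliminaries}}} we fix the notation
for metric double vector bundles and Courant algebroids.

\paragraph{In \textbf{Section \ref{sec:lie2}}} we define split Lie
$2$-algebroids and collect the two facts on vector fields that we use.

\paragraph{In \textbf{Section \ref{sec:main}}} we state and prove the
main theorem, Theorem \ref{main}. Its proof quotes no result from the
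papers above.

\paragraph{In \textbf{Section \ref{sec:cat}}} we apply the method to
morphisms and recover the equivalence of categories \cite[Theorem
4.10]{Jotz19}. Only here do we use, as \cite{Jotz19} does, the
equivalence of the underlying categories without brackets
\cite{Jotz18}.

\paragraph{In \textbf{Appendix \ref{appendix}}} we expand the equation
$\cQ^2=0$.

\subsection*{Prerequisites, notation and conventions}
We assume the basic language of double vector bundles
\cite{Mackenzie05,GrMe10}. Throughout, $Q$ and $B$ are vector bundles
over $M$. Unless stated otherwise, $f$ is a function on $M$, and $q$,
$\tau$, $b$, $\beta$ are sections of $Q$, $Q^*$, $B$, $B^*$,
respectively. The pullback of $f$ to $B$ is again written $f$, and
$\ell_\beta$ is the linear function on $B$ given by $\beta$. The
vertical lift $b^\uparrow$, and the linear vector field $\widehat D$ of
a derivation $D$ of $\Gamma(B)$ over $X\in\mx(M)$, are characterised by
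\[
b^\uparrow(f)=0,\quad b^\uparrow(\ell_\beta)=\langle b,\beta\rangle,\qquad
\widehat D(f)=X(f),\quad \widehat D(\ell_\beta)=\ell_{D^*\beta}.
\]
An $\N$-graded manifold of degree $2$ is called a $[2]$-manifold.
Commutators $[\cdot\,,\cdot]$ of operators are always graded. All our
constructions commute with restriction to open subsets of $M$.

\section{Preliminaries}\label{preliminaries}
This section contains the definitions on the geometric side of the
correspondence.

\subsection{Metric double vector bundles}
A \textbf{metric double vector bundle} is a double vector bundle
$(\E;Q,B;M)$ with core $Q^*$ and with a symmetric nondegenerate pairing
on $\E\to B$ of the following kind. Two core sections pair to zero, two
linear sections pair to a linear function, and a linear section over
$q$ pairs with the core section $\tau^\dagger$ to
$\langle q,\tau\rangle$. A linear splitting of $\E$ is
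\textbf{Lagrangian} if its horizontal lifts satisfy
$\langle\sigma(q_1),\sigma(q_2)\rangle=0$ for all $q_1,q_2$.

Such a splitting identifies $\E$ with the \textbf{decomposed} double
vector bundle $Q\times_MB\times_MQ^*$. The bundle $\E\to B$ is then the
pullback of $Q\oplus Q^*$ with its usual pairing, and $\sigma(q)$ and
$\tau^\dagger$ are the pullbacks of $q$ and $\tau$. The linear sections
are the sections $\sigma(q)+\widetilde\phi$ with
$\phi\in\Gamma(\Hom(B,Q^*))$, where
$\widetilde\phi=\sum_i\ell_{\beta_i}\tau_i^\dagger$ for
$\phi=\sum_i\beta_i\otimes\tau_i$.

\subsection{Courant algebroids}
The Jacobiator of a bracket is
\[
\Jac(e_1,e_2,e_3)=\lb\lb e_1,e_2\rb,e_3\rb+\lb e_2,\lb e_1,e_3\rb\rb-\lb e_1,\lb e_2,e_3\rb\rb.
\]
Let $\mathsf E\to P$ be a vector bundle with a symmetric nondegenerate
pairing, an anchor $\Theta\colon\mathsf E\to TP$ and an $\R$-bilinear
bracket on its sections. For $F\in C^\infty(P)$ define
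$\cD F\in\Gamma(\mathsf E)$ by $\langle\cD F,e\rangle=\Theta(e)F$. Then
$\mathsf E$ is a \textbf{Courant algebroid} if
\begin{enumerate}
\item[(CA1)] $\Jac(e_1,e_2,e_3)=0$,
\item[(CA2)] $\Theta(e_1)\langle e_2,e_3\rangle=\langle\lb e_1,e_2\rb,e_3\rangle+\langle e_2,\lb e_1,e_3\rb\rangle$,
\item[(CA3)] $\lb e_1,e_2\rb+\lb e_2,e_1\rb=\cD\langle e_1,e_2\rangle$
\end{enumerate}
for all sections $e_1,e_2,e_3$. When only (CA2) and (CA3) are required,
we speak of an \textbf{almost Courant structure}. Replacing $e_2$ by
$Fe_2$ in (CA2), and then using (CA3), gives the Leibniz rules
\begin{equation}\label{leibniz}
\begin{split}
\lb e_1,Fe_2\rb&=F\lb e_1,e_2\rb+(\Theta(e_1)F)e_2,\\
\lb Fe_1,e_2\rb&=F\lb e_1,e_2\rb-(\Theta(e_2)F)e_1+\langle e_1,e_2\rangle\cD F.
\end{split}
\end{equation}
The identity $\Theta\lb e_1,e_2\rb=[\Theta(e_1),\Theta(e_2)]$, which is
often listed as an axiom, follows from (CA1) on replacing $e_3$ by
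$Fe_3$.

\section{Split Lie 2-algebroids}\label{sec:lie2}
In this section we turn to the algebraic side. Our signs are those of
\cite{Jotz19}.

\subsection{Structure data and axioms}
By \textbf{structure data} on $Q\oplus B^*$ we mean vector bundle maps
$\rho\colon Q\to TM$ and $l\colon B^*\to Q$, a skew-symmetric bracket
on $\Gamma(Q)$ with
$\lb q_1,fq_2\rb=f\lb q_1,q_2\rb+(\rho(q_1)f)q_2$, a $Q$-connection
$\nabla$ on $B$ and a form $\omega\in\Omega^3(Q,B^*)$. We write
$\partial_B=l^*\colon Q^*\to B$, and we define $\Delta$ and
$R_\omega\in\Omega^2(Q,\Hom(B,Q^*))$ by
\[
\langle\Delta_{q_1}\tau,q_2\rangle=\rho(q_1)\langle\tau,q_2\rangle-\langle\tau,\lb q_1,q_2\rb\rangle,
\qquad R_\omega(q_1,q_2)b=\ip{q_2}\ip{q_1}\langle\omega,b\rangle.
\]
The operators $\dr_Q$, $\dr_\nabla$ and $\dr_{\nabla^*}$ on forms with
values in $\R$, $B$ and $B^*$ are given by the Koszul formula, and
$R_\nabla(q_1,q_2)=[\nabla_{q_1},\nabla_{q_2}]-\nabla_{\lb q_1,q_2\rb}$.

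\begin{definition}[\cite{ShZh17,Jotz19}]\label{def_lie2}
  Structure data form a \textbf{split Lie $2$-algebroid} if the
  following identities hold for all sections:
\begin{enumerate}
\item[(0)] $\rho\lb q_1,q_2\rb=[\rho(q_1),\rho(q_2)]$,
\item[(i)] $\nabla^*_{l\beta_1}\beta_2+\nabla^*_{l\beta_2}\beta_1=0$,
\item[(ii)] $\lb q,l\beta\rb=l(\nabla^*_q\beta)$,
\item[(iii)] $\Jac(q_1,q_2,q_3)=l(\omega(q_1,q_2,q_3))$,
\item[(iv)] $R_\nabla(q_1,q_2)=\partial_B\circ R_\omega(q_1,q_2)$,
\item[(v)] $\dr_{\nabla^*}\omega=0$.
\end{enumerate}
\end{definition}
In the terminology of \cite{Jotz19}, condition (0) makes
$\lb\cdot\,,\cdot\rb$ a \emph{dull bracket}, and $\Delta$ is the dual
\emph{Dorfman connection}.

\subsection{Vector fields on split $[2]$-manifolds}
The functions on the split $[2]$-manifold $\cM=Q[-1]\oplus B^*[-2]$
form the graded commutative algebra
\[
\cA=\bigoplus_{j,k\geq 0}\Gamma(\wedge^jQ^*\otimes S^kB),
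\]
generated by the elements $f$, $\tau$ and $b$ in degrees $0$, $1$ and
$2$. We write $\cA^n$ for its part of degree $n$, and $\mx^n$ for the
space of vector fields of degree $n$, that is, graded derivations of
$\cA$ of degree $n$.

We have $\cA^2=\Omega^2(Q)\oplus\Gamma(B)$ and
$\cA^3=\Omega^1(Q,B)\oplus\Omega^3(Q)$. So a vector field $\cQ\in\mx^1$
has five components on the generators, which we write
\begin{equation}\label{Q}
\cQ(f)=\rho^*\dr f,\qquad \cQ(\tau)=\dr_Q\tau+\partial_B\tau,\qquad
\cQ(b)=\dr_\nabla b-\langle\omega,b\rangle.
\end{equation}
The derivation rule on the products $f_1f_2$, $f\tau$ and $fb$ says
exactly that $\rho$, $\partial_B$ and $\omega$ are tensors, that $\dr_Q$
comes from a bracket as above, and that $\nabla$ is a connection. Hence
\eqref{Q} is a bijection between $\mx^1$ and the set of structure data.
The next proposition is well known \cite{ShZh17,BoPo13,GrSt15,Jotz19};
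it is proved in Appendix \ref{appendix}.

\begin{proposition}\label{square}
  Structure data form a split Lie $2$-algebroid if and only if
  $\cQ^2=0$.
\end{proposition}

The contractions $\ip{q}\in\mx^{-1}$ and $\ip{\beta}\in\mx^{-2}$ are
given by $\ip{q}(\tau)=\langle q,\tau\rangle$ and
$\ip{\beta}(b)=\langle\beta,b\rangle$, and vanish on the other
generators. In local frames they are the partial derivatives in the
generators of positive degree. So a homogeneous function of positive
degree that is killed by all contractions is zero.

\begin{lemma}\label{rigid}
  Assume that $Q$ has positive rank. If $K\in\mx^k$ with $k\geq0$
  commutes with all elements of $\mx^{-1}$, then $K=0$.
\end{lemma}
\begin{proof}
  From $0=[K,f\ip{q}]=K(f)\ip{q}$ we get $K(f)=0$. Next, $K$ commutes
  with $[\ip{q},\tau\ip{\beta}]=\langle q,\tau\rangle\ip{\beta}$ for all
  $q$ and $\tau$, and hence with $\ip{\beta}$. Let $a\in\cA^n$ with
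  $n>0$, and assume inductively that $K$ vanishes in degrees below $n$.
  Then $K(a)$ has positive degree and is killed by all contractions, so
  $K(a)=0$.
\end{proof}

\section{VB-Courant algebroids and Lie 2-algebroids}\label{sec:main}
In this section we prove the main theorem. We first match the two sides
without the Jacobi identity and without the axioms of Definition
\ref{def_lie2}, and then compare these two conditions.

\subsection{Definition and statement}
\begin{definition}[\cite{Li-Bland12,Jotz19}]
  Let $(\E;Q,B;M)$ be a metric double vector bundle. An almost Courant
  structure on $\E\to B$ is \textbf{linear} if
\begin{enumerate}
\item the anchor $\Theta\colon\E\to TB$ is a morphism of double vector
  bundles; equivalently, it maps linear sections to linear vector
  fields and core sections to vertical lifts, and
\item the bracket of two linear sections is linear, the bracket of a
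  linear section with a core section is a core section, and the bracket
  of two core sections is zero.
\end{enumerate}
If moreover \emph{(CA1)} holds, then $\E$ is a \textbf{VB-Courant algebroid}.
\end{definition}

\begin{theorem}[Jotz Lean]\label{main}
  Let $(\E;Q,B;M)$ be a metric double vector bundle with a Lagrangian
  splitting. The equations
\begin{equation}\label{formulas}
\begin{aligned}
\Theta(\sigma(q))&=\widehat{\nabla_q},&\qquad
\lb\sigma(q_1),\sigma(q_2)\rb&=\sigma\lb q_1,q_2\rb-\widetilde{R_\omega(q_1,q_2)},\\
\Theta(\tau^\dagger)&=(\partial_B\tau)^\uparrow,&
\lb\sigma(q),\tau^\dagger\rb&=(\Delta_q\tau)^\dagger
\end{aligned}
\end{equation}
define a bijection between the VB-Courant algebroid structures on $\E$
and the split Lie $2$-algebroid structures
$(\rho,l=\partial_B^*,\lb\cdot\,,\cdot\rb,\nabla,\omega)$ on
$Q\oplus B^*$.
\end{theorem}

The splitting is fixed for the rest of this section.

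\subsection{Construction of the structure data}
This step is the same as in \cite{Jotz19}.

\begin{lemma}\label{data}
  A linear almost Courant structure on $\E$ satisfies \eqref{formulas}
  for unique structure data, and it is determined by these data.
\end{lemma}
\begin{proof}
  As the anchor is linear, the two equations on the left define $\rho$,
  $\nabla$ and $\partial_B$. The linear section
  $\lb\sigma(q_1),\sigma(q_2)\rb$ can be written uniquely as
  $\sigma\lb q_1,q_2\rb-\widetilde{R(q_1,q_2)}$. Since the lifts pair
  to zero, (CA3) shows that this bracket on $\Gamma(Q)$ is
  skew-symmetric, and \eqref{leibniz} gives its Leibniz rule. Define
  $\omega$ by
  \[
  \ell_{\omega(q_1,q_2,q_3)}=-\langle\lb\sigma(q_1),\sigma(q_2)\rb,\sigma(q_3)\rangle.
  \]
  This is alternating by (CA2) and (CA3), and $C^\infty(M)$-linear in
  $q_3$. So $\omega\in\Omega^3(Q,B^*)$, and $R=R_\omega$. Finally, (CA2)
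  for $\sigma(q)$, $\tau^\dagger$, $\sigma(q')$ identifies the core
  section $\lb\sigma(q),\tau^\dagger\rb$ as $(\Delta_q\tau)^\dagger$.

  Together with (CA3) and $\lb\tau_1^\dagger,\tau_2^\dagger\rb=0$, the
  equations \eqref{formulas} give the anchor and all brackets on a
  family of sections that spans $\E$. By \eqref{leibniz} they determine
  the structure.
\end{proof}

\subsection{Sections as operators}
The \textbf{polynomial functions} on $B$ are the elements of the
algebra $\mathcal P=\bigoplus_k\Gamma(S^kB^*)$, which is generated by
the functions $f$ and $\ell_\beta$. The \textbf{polynomial sections} of
$\E\to B$ are the elements of
$\mathcal P\otimes_{C^\infty(M)}\Gamma(Q\oplus Q^*)$.

We regard the elements of $\cA$ as operators on $\cA$ by left
multiplication, so that $[X,a]=X(a)$ for a vector field $X$. The
operators $f$, $\tau$, $\ip{q}$ and $\ip{\beta}$ commute with one another
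in the graded sense, with the one exception
$[\ip{q},\tau]=\langle q,\tau\rangle$. Therefore the assignments
\begin{equation}\label{dictionary}
f\mapsto f,\qquad \ell_\beta\mapsto-\ip{\beta},\qquad
\sigma(q)\mapsto\ip{q},\qquad \tau^\dagger\mapsto\tau
\end{equation}
extend multiplicatively. They turn polynomial functions $F,G$ into even
operators and polynomial sections $e,e_1,e_2$ into odd operators, with
\begin{equation}\label{clifford}
[F,G]=0,\qquad [F,e]=0,\qquad [e_1,e_2]=\langle e_1,e_2\rangle.
\end{equation}
No information is lost. Indeed, $F$ acts on each polynomial algebra
$SB_m$ as a differential operator with constant coefficients, which
vanishes only if $F|_{B_m}$ does. If $e$ acts as zero, then
\eqref{clifford} shows that $e$ is orthogonal to all polynomial
sections, and so $e=0$. \emph{From now on we identify polynomial
  functions and sections with their operators.}

The linear section $\chi=\sigma(q)+\widetilde\phi$ is in this way the
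vector field of degree $-1$ with
\begin{equation}\label{linear}
\chi(\tau)=\langle q,\tau\rangle\quad\text{ and }\quad\chi(b)=-\phi(b).
\end{equation}
A vector field of negative degree kills $C^\infty(M)$ and is therefore
tensorial on the generators. So each element of $\mx^{-1}$ has the form
\eqref{linear}, each element of $\mx^{-2}$ is a contraction, and
\begin{equation}\label{degrees}
\begin{aligned}
\{\text{linear sections}\}&=\mx^{-1},&\qquad\{\text{core sections}\}&=\cA^1,\\
\{\text{linear functions}\}&=\mx^{-2},&\{\text{pullback functions}\}&=\cA^0.
\end{aligned}
\end{equation}

\subsection{The derived bracket}
For $\cQ\in\mx^1$ and a polynomial section $e$, we write
$\ldr{e}=[\cQ,e]$. We do not assume that $\cQ^2=0$.

\begin{proposition}\label{derived}
  For each $\cQ\in\mx^1$ there is a linear almost Courant structure on
  $\E$ such that
\begin{equation}\label{derived_eq}
\cD F=[\cQ,F],\qquad\Theta(e)F=[\ldr{e},F],\qquad\lb e_1,e_2\rb=[\ldr{e_1},e_2]
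\end{equation}
for polynomial functions and sections. It satisfies \eqref{formulas}
with the structure data of $\cQ$.
\end{proposition}
\begin{proof}
  \emph{Polynomial sections.} Take \eqref{derived_eq} as the definition
  of three operators. Since $[\cQ,f]\in\cA^1$ and
  $[\cQ,\ell_\beta]\in\mx^{-1}$, the map $\cD$ is a derivation from
  $\mathcal P$ to the polynomial sections. Applying $[\cQ,\cdot]$ to the
  last two relations in \eqref{clifford} gives
  $\Theta(e)F=\langle\cD F,e\rangle$ and (CA3). The first rule in
  \eqref{leibniz} holds because $[\ldr{e_1},\cdot]$ is a derivation of
  the composition of operators, and the second follows with (CA3).

  If $e$ is a linear section then $\ldr{e}\in\mx^0$, and if $e$ is a
  core section then $\ldr{e}\in\cA^2$. So by \eqref{degrees} the bracket
  of two linear sections is linear, the two mixed brackets are core
  sections, and the bracket of two core sections is zero. By
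  \eqref{leibniz}, the bracket of any two polynomial sections is then a
  polynomial section. Applying $[\ldr{e_1},\cdot]$ to
  $\langle e_2,e_3\rangle=[e_2,e_3]$ now gives (CA2).

  \emph{The formulas.} By \eqref{Q}, the vector field
  $\ldr{q}=[\cQ,\ip{q}]$ is given by
  \[
  \ldr{q}(f)=\rho(q)f,\qquad\ldr{q}(\tau)=\Delta_q\tau,\qquad
  \ldr{q}(b)=\nabla_qb-\ip{q}\langle\omega,b\rangle.
  \]
  The middle equation says that
  $\lb\sigma(q),\tau^\dagger\rb=(\Delta_q\tau)^\dagger$. We also read
  off
  \[
  [\ldr{q_1},\ip{q_2}](\tau)=\langle\lb q_1,q_2\rb,\tau\rangle,\qquad
  [\ldr{q_1},\ip{q_2}](b)=R_\omega(q_1,q_2)b,
  \]
  which by \eqref{linear} is the formula for
  $\lb\sigma(q_1),\sigma(q_2)\rb$. Likewise
  $[\ldr{q},\ip{\beta}]=\ip{\nabla_q^*\beta}$ and
  $[\cQ(\tau),-\ip{\beta}]=\langle\partial_B\tau,\beta\rangle$, while
  $[\ldr{q},f]=\rho(q)f$ and $[\cQ(\tau),f]=0$. Since
  $\Theta(e)F=\langle\cD F,e\rangle$ is $\mathcal P$-linear in $e$ and a
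  derivation in $F$, it comes from the linear anchor defined by
  \eqref{formulas}.

  \emph{Smooth sections.} In a local frame of lifts and core sections,
  \eqref{leibniz} expresses the bracket as a bidifferential operator in
  the coefficients, and this expression makes sense for smooth
  coefficients. By Taylor expansion along the fibres of $B$, every
  finite jet of a smooth section at a point of $B$ is the jet of a
  polynomial section. Hence a multidifferential operator that vanishes
  on polynomial sections is zero. It follows that the local extensions
  agree on overlaps, and that they satisfy (CA2) and (CA3).
\end{proof}

\begin{proposition}\label{jacobi}
  The structure in Proposition \ref{derived} satisfies \emph{(CA1)} if
  and only if $\cQ^2=0$.
\end{proposition}
\begin{proof}
  Let $e_1,e_2,e_3$ be polynomial sections. As
  $[\cQ,\ldr{e_1}]=[\cQ^2,e_1]$, we have
  \[
  \ldr{\lb e_1,e_2\rb}=[\cQ,[\ldr{e_1},e_2]]=[[\cQ^2,e_1],e_2]+[\ldr{e_1},\ldr{e_2}].
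  \]
  Taking the commutator with $e_3$ gives
  \begin{equation}\label{key}
  \Jac(e_1,e_2,e_3)=[[[\cQ^2,e_1],e_2],e_3].
  \end{equation}
  If $\cQ^2=0$, the multidifferential operator $\Jac$ vanishes on
  polynomial sections and hence on all sections.

  Conversely, assume (CA1). If $Q$ has rank zero, then $\cA$ is
  concentrated in even degrees and $\cQ=0$. Otherwise let $e_1,e_2,e_3$
  in \eqref{key} run through $\mx^{-1}$. Lemma \ref{rigid} shows in turn
  that $[[\cQ^2,e_1],e_2]\in\mx^0$, $[\cQ^2,e_1]\in\mx^1$ and
  $\cQ^2=\frac12[\cQ,\cQ]\in\mx^2$ are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  By Lemma \ref{data} and Proposition \ref{derived}, the equations
  \eqref{formulas} define a bijection between linear almost Courant
  structures and structure data. By Propositions \ref{jacobi} and
  \ref{square}, it matches the structures satisfying (CA1) with the
  split Lie $2$-algebroids.
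\end{proof}

\section{Categorical equivalence of Lie 2-algebroids and VB-Courant algebroids}\label{sec:cat}
In this section we extend Theorem \ref{main} to morphisms. A
\textbf{Lie $2$-algebroid} is a $[2]$-manifold with a vector field $\cQ$
of degree $1$ such that $\cQ^2=0$. A morphism of Lie $2$-algebroids is a
morphism $\mu$ of $[2]$-manifolds with
$\cQ_1\circ\mu^\star=\mu^\star\circ\cQ_2$.

\subsection{Morphisms of VB-Courant algebroids}
For $i=1,2$, let $\cM_i=Q_i[-1]\oplus B_i^*[-2]$ be a split
$[2]$-manifold over $M_i$, with algebra of functions $\cA_i$ and with
decomposed metric double vector bundle $\E_i$. A morphism
$\mu\colon\cM_1\to\cM_2$ is given by vector bundle maps
$\mu_Q\colon Q_1\to Q_2$, $\mu_B\colon B_1^*\to B_2^*$ and
$\mu_{12}\colon\wedge^2Q_1\to B_2^*$ over a map
$\mu_0\colon M_1\to M_2$, through $\mu^\star\tau=\mu_Q^*\tau$ and
$\mu^\star b=\mu_B^*b+\mu_{12}^*b$. Let $N\subseteq M_1\times M_2$ be
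the graph of $\mu_0$. Let $\Omega_\mu$ be the set of pairs
$((q_1,b_1,\tau_1),(q_2,b_2,\tau_2))\in\E_1\times\E_2$ over points of $N$
such that
\begin{equation}\label{relation}
b_1=\mu_B^*b_2,\qquad q_2=\mu_Qq_1,\qquad
\tau_1=\mu_Q^*\tau_2+\langle\mu_{12}(q_1,\cdot),b_2\rangle.
\end{equation}
This is a Lagrangian subbundle of $\overline{\E_1}\times\E_2$ over a
submanifold of $B_1\times B_2$, where the bar reverses the sign of the
pairing. We use the following result, in which no bracket appears.

\begin{theorem}[\cite{BoPo13,Jotz18}]\label{underlying}
  Every $[2]$-manifold is isomorphic to a split one, and every metric
  double vector bundle has a Lagrangian splitting. The map
  $\mu\mapsto\Omega_\mu$ is a bijection from the morphisms
  $\cM_1\to\cM_2$ to the morphisms of metric double vector bundles from
  $\E_1$ to $\E_2$, and it respects identities and composition.
\end{theorem}

Let $L\to S$ be a Lagrangian subbundle of a Courant algebroid over a
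closed submanifold $S$ of the base. Call a section \textbf{adapted} if
its restriction to $S$ has values in $L$. Then $L$ is a \textbf{Dirac
  structure with support} if brackets of adapted sections are adapted.
A \textbf{morphism of VB-Courant algebroids} is a morphism of metric
double vector bundles that is a Dirac structure with support in
$\overline{\E_1}\times\E_2$ \cite{Jotz19}. The next criterion is
standard.

\begin{lemma}\label{dirac}
  Let $\mathcal S$ be a family of adapted sections that spans $L$. Then
  $L$ is a Dirac structure with support if and only if
  $\Theta(L)\subseteq TS$ and brackets of elements of $\mathcal S$ are
  adapted.
\end{lemma}
\begin{proof}
  We may assume that the Courant algebroid has positive rank. If $L$ is
  Dirac, $e$ is adapted and $F|_S=0$, then
  $\lb e,Fe'\rb|_S=(\Theta(e)F)e'|_S$ has values in $L$ for every
  section $e'$. So $\Theta(e)F$ vanishes on $S$.

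  Conversely, if $\Theta(L)\subseteq TS$, then
  $\langle\lb e_1,e_2\rb,e_3\rangle|_S$ is alternating on adapted
  sections, by (CA2) and (CA3). It depends only pointwise on $e_3$, so
  it is a section of $\wedge^3L^*$. If it vanishes on $\mathcal S$ then
  it is zero, and $L=L^\perp$ is Dirac.
\end{proof}

The proof below relates Dirac structures to submanifolds to which $\cQ$
is tangent. For this principle see \cite{Severa05} and
\cite[Proposition 3.2.1]{Li-Bland12}.

\begin{proposition}\label{morphisms}
  Let $\E_1$ and $\E_2$ carry the VB-Courant algebroid structures
  defined by $\cQ_1$ and $\cQ_2$. Then $\Omega_\mu$ is a morphism of
  VB-Courant algebroids if and only if
  $\cQ_1\circ\mu^\star=\mu^\star\circ\cQ_2$.
\end{proposition}
\begin{proof}
  We apply Section \ref{sec:main} to $\cM=\cM_1\times\cM_2$ and
  $\cQ=\cQ_1+\cQ_2$. By \eqref{formulas}, the corresponding VB-Courant
  algebroid is $\E=\E_1\times\E_2$. The map
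  $(q_1,b_1,\tau_1)\mapsto(q_1,-b_1,-\tau_1)$ reverses the pairing and
  preserves \eqref{formulas}, so it is an isomorphism
  $\overline{\E_1}\to\E_1$. We may thus replace $\Omega_\mu$ by its
  image $L\to S$ in $\E$, which is given by \eqref{relation} with
  $b_1,\tau_1$ replaced by $-b_1,-\tau_1$.

  Let $\gamma\colon\cA\to\cA_1$ be the pullback along $(\Id,\mu)$ and
  let $I$ be its kernel. Then $\cA=\cA_1\oplus I$. The ideal $I$ is
  generated by the space $I^0$ of functions vanishing on $N$ and by the
  elements $\tau-\mu^\star\tau$ and $b-\mu^\star b$, for
  $\tau\in\Gamma(Q_2^*)$ and $b\in\Gamma(B_2)$. Call a vector field
  \emph{tangent} if it preserves $I$. The map $\gamma\cQ-\cQ_1\gamma$ is
  a derivation along $\gamma$ that vanishes on $\cA_1$. So it is zero if
  and only if it vanishes on $I$, and also if and only if it vanishes
  on $\cA_2$. Hence we have to show that $L$ is Dirac exactly when $\cQ$
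  is tangent. We need three facts.
\begin{enumerate}
\item[(a)] A linear function vanishes on $S$ if and only if it is
  tangent. A linear section is adapted if and only if it is tangent. A
  core section is adapted if and only if it lies in $I$.
\item[(b)] For each vector field $Y_1$ of negative degree on $\cM_1$
  there is a tangent vector field $Y$ of the same degree with
  $\gamma Y=Y_1\gamma$.
\item[(c)] Let $K\in\mx^k$ with $k\geq0$, and if $k=0$ assume that
  $K(I^0)\subseteq I^0$. If $[K,Y]$ is tangent for all tangent $Y$ of
  negative degree, then $K$ is tangent.
\end{enumerate}

For (a), let $\chi=\sigma(q_1,q_2)+\widetilde\phi$ and write
$\phi(-\mu_B^*b,b)=(\tau_1,\tau_2)$. By \eqref{linear} we have, along
$N\simeq M_1$,
\begin{align*}
\gamma\,\ip{\beta}(b-\mu^\star b)&=\langle\beta,(-\mu_B^*b,b)\rangle,\\
\gamma\,\chi(\tau-\mu^\star\tau)&=\langle q_2-\mu_Qq_1,\tau\rangle,\\
\gamma\,\chi(b-\mu^\star b)&=-\tau_1-\mu_Q^*\tau_2-\langle\mu_{12}(q_1,\cdot),b\rangle.
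\end{align*}
Also, $\gamma$ sends any $(\tau_1,\tau_2)\in\cA^1$ to
$\tau_1+\mu_Q^*\tau_2$. Comparison with the equations of $L$ gives (a).

For (b), put $Y(a)=Y_1(\gamma a)$ along $N$ for the generators $a$ of
positive degree. This is a tensor along the closed submanifold $N$, and
any extension of it to $M_1\times M_2$ will do. Taking $Y_1=\ip{q_1}$,
we see that the adapted linear and core sections span $L$.

For (c), let $a\in I$ be homogeneous, and assume inductively that $K$
maps the elements of $I$ of lower degree to $I$. If $K(a)$ has degree
$0$, it lies in $I$ by hypothesis. Otherwise, for $Y$ as in (b),
\[
Y(K(a))=\pm K(Y(a))\pm[K,Y](a)\in I.
\]
So $\gamma K(a)$ is killed by all contractions and is zero.

Assume now that $\cQ$ is tangent. The tangent vector fields and the
elements of $I$ span a space of operators that is closed under
commutators. By \eqref{derived_eq} and (a), the brackets of adapted
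linear and core sections are therefore adapted. For the same reason,
their anchors send $I^0$ and the linear functions vanishing on $S$ to
functions vanishing on $S$. As $S$ is a vector subbundle of
$(B_1\times B_2)|_N$, this means that $\Theta(L)\subseteq TS$. By Lemma
\ref{dirac}, $L$ is Dirac.

Conversely, let $L$ be Dirac, so that $\Theta(L)\subseteq TS$. If
$\chi\in\mx^{-1}$ is tangent, then \eqref{derived_eq} and (a) show that
$K=\ldr{\chi}$ satisfies the hypotheses of (c). So $[\cQ,\chi]$ is
tangent. If $\ell_\beta\in\mx^{-2}$ is tangent, then the linear section
$[\cQ,\ell_\beta]=\cD\ell_\beta$ is orthogonal to $L$ along $S$. It is
therefore adapted, and hence tangent. By (c) again, $\cQ$ is tangent.
\end{proof}

\subsection{Equivalence of categories}
\begin{theorem}[Li-Bland, Jotz Lean]
  Lie $2$-algebroids and VB-Courant algebroids form equivalent
  categories.
\end{theorem}
\begin{proof}
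  Send a split Lie $2$-algebroid to its decomposed VB-Courant
  algebroid, and a morphism $\mu$ to $\Omega_\mu$. By Theorem
  \ref{underlying} and Proposition \ref{morphisms}, this is a fully
  faithful functor. It is essentially surjective by Theorem \ref{main},
  because Lagrangian splittings exist. Finally, every Lie $2$-algebroid
  is isomorphic to a split one.
\end{proof}

\appendix

\section{Proof of Proposition \ref{square}}\label{appendix}
Write $\cQ=d+\delta-w$, where the derivations $d$, $\delta$ and $w$
change the symmetric degree in $B$ by $0$, $1$ and $-1$. Thus $d$ is
$\dr_Q$ on $\Omega(Q)$ and $\dr_\nabla$ on $\Omega(Q,B)$. We have
$\delta\tau=\partial_B\tau$ and $wb=\langle\omega,b\rangle$, and $\delta$
and $w$ vanish on the other generators. In particular
$[\ip{\beta},\delta]=\ip{l\beta}$. The derivation $\cQ^2$ is zero if and
only if it vanishes on the generators. Sorted by symmetric degree, its
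values there are
\begin{align*}
\cQ^2(f)&=\delta df+d^2f,\\
\cQ^2(\tau)&=(\delta d+d\delta)\tau+(d^2-w\delta)\tau,\\
\cQ^2(b)&=\delta db+(d^2-\delta w)b-(dw+wd)b.
\end{align*}
Here $(\delta df)(\beta)=\rho(l\beta)f$ and
$(d^2f)(q_1,q_2)=([\rho(q_1),\rho(q_2)]-\rho\lb q_1,q_2\rb)f$. So the
first line vanishes if and only if $\rho\circ l=0$ and (0) holds. The
identity $\rho\circ l=0$ also follows from (ii), on replacing $q$ by
$fq$. Both sides of the proposition therefore imply these two
identities, and we may assume them. The other five components are then
\begin{align*}
(\delta db)(\beta_1,\beta_2)
&=\langle\nabla_{l\beta_1}b,\beta_2\rangle+\langle\nabla_{l\beta_2}b,\beta_1\rangle\\
&=-\langle b,\nabla^*_{l\beta_1}\beta_2+\nabla^*_{l\beta_2}\beta_1\rangle,\\
((\delta d+d\delta)\tau)(q,\beta)
&=\dr_Q\tau(l\beta,q)+\langle\nabla_q\partial_B\tau,\beta\rangle\\
&=\langle\tau,\lb q,l\beta\rb-l(\nabla_q^*\beta)\rangle,\\
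((d^2-w\delta)\tau)(q_1,q_2,q_3)
&=\langle\tau,\Jac(q_1,q_2,q_3)-l(\omega(q_1,q_2,q_3))\rangle,\\
((d^2-\delta w)b)(q_1,q_2)
&=R_\nabla(q_1,q_2)b-\partial_B(R_\omega(q_1,q_2)b),\\
(dw+wd)b&=\langle\dr_{\nabla^*}\omega,b\rangle.
\end{align*}
The third and fourth use the usual formulas for $\dr_Q^2$ and
$\dr_\nabla^2$. For the last one, write
$\dr_\nabla b=\sum_i\tau_ib_i$. Then
$wdb=-\sum_i\tau_i\wedge\langle\omega,b_i\rangle$, while the product
rule gives
$dwb=\langle\dr_{\nabla^*}\omega,b\rangle+\sum_i\tau_i\wedge\langle\omega,b_i\rangle$.
The five components vanish exactly when (i)--(v) hold, in this order.
\qed

\end{document}
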